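# The Shannon Capacity of Ultra-dense Cellular Networks with Multi-slope Path Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known limits of cellular densification under multi-slope path loss concern particular transmission schemes. They leave open how much can be recovered by scheduling, interference cancellation and base station cooperation. In this paper we determine the Shannon sum capacity, up to a polylogarithmic factor, for every multi-slope model with near-field exponent $\alpha_0<2$. Base stations and users are Poisson with density $\lambda$ in a fixed region. The Rayleigh fading is reciprocal, unknown a priori, and constant over blocks of $T$ symbols, $2\le T\le\lambda$. The downlink and uplink capacities both scale as
$$\lambda^{\frac{2\alpha_0}{2+\alpha_0}}+T\,(\lambda/T)^{\beta},$$
where $\beta=\max\{\alpha_0/2,\,1/(3-\alpha_0)\}$ if $\alpha_0>0$ and $\beta=2/7$ if $\alpha_0=0$. The upper bound covers all codes and all adaptive training, with full cooperation on both sides and noiseless feedback. At fixed coherence, capacity is therefore always unbounded and always sublinear, and it has a *phase transition* at $\alpha_0=1/2$. If the path loss is instead bounded and analytic, capacity is $T$ up to a polylogarithmic factor, so no scheme escapes the densification plateau.

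## I. Introduction

A cellular network with $\lambda$ base stations (BSs) per unit area, each serving one user and treating interference as noise, has area spectral efficiency
$$\lambda\,\mathbb E\log(1+\mathrm{SINR}).$$
Under a single path loss exponent above two, the SINR distribution of a dense Poisson network does not depend on $\lambda$ [2], so throughput grows linearly. Zhang and Andrews [1] showed that this conclusion is fragile. When the exponent falls to $\alpha_0<2$ at short range, the SINR tends to zero. They obtained the growth rate $\lambda^{2-2/\alpha_0}$ for the fixed-rate throughput when $1<\alpha_0<2$, and a collapse to zero when $\alpha_0<1$.

These findings prompted the question of whether densification has a fundamental limit [3]. An SINR calculation evaluates one way of operating the network. A fundamental limit has to hold for all of them.

### A. The Case for a Capacity Analysis

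Three lines of work approach this question.

**Densification with interference treated as noise.** The analysis of [1] has been extended to general fading [4], to general bounded path loss [5], and to networks that activate only some BSs [6]. For bounded path loss, AlAmmouri, Andrews and Baccelli [5] proved that the area spectral efficiency converges to a constant, and left cooperation and advanced decoding for future work. Full load and the absence of interference management are also listed as caveats in [3].

**Cooperative networks.** If all fading coefficients are known for free, cooperation gives nearly linear scaling in dense networks [7]; see [8] for related cellular scaling laws. A dense network, however, has about $\lambda^2$ coefficients and only $T$ symbols in which to learn them. Cell-free massive MIMO [9] accounts for this by reusing pilots and exploiting reciprocity. Large-scale fading can then be used to separate users who share a pilot [10], [11], and scaling laws are known for specific linear schemes [12]. These results are lower bounds on capacity.

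**Noncoherent converses.** For identically distributed fading, coherence limits the number of useful antennas [13], [14]; feedback is treated in [15] for one receive antenna. Lozano, Heath and Andrews [16] and Villacrés, Koch and Vazquez-Vilar [17] proved that large networks saturate in the transmit *power*, under restrictions on the inputs. These bounds do not determine the growth in *density*. They also do not let the receivers send pilots over a reciprocal channel, which is how massive MIMO obtains its channel knowledge.

### B. Contributions

We prove matching upper and lower bounds, up to a polylogarithmic factor, throughout the range $\alpha_0<2$. Define
$$F(\lambda,T)=\lambda^{\frac{2\alpha_0}{2+\alpha_0}}+T\Big(\frac{\lambda}{T}\Big)^{\beta},\qquad
\beta=\begin{cases}2/7,&\alpha_0=0,\\ 1/(3-\alpha_0),&0<\alpha_0\le1,\\ \alpha_0/2,&1\le\alpha_0<2.\end{cases}\tag{1}$$
The main results are as follows.

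- We prove a converse for the reciprocal two-way noncoherent MIMO channel with an arbitrary positive matrix of path gains (Theorem 1). It allows any adaptive use of pilots, beamforming and feedback. We know of no earlier converse that captures the cost of finite coherence in this setting.
- The downlink and uplink capacities equal $F(\lambda,T)$ up to a polylogarithmic factor, uniformly in $2\le T\le\lambda$ (Theorem 2). The collapse at $\alpha_0<1$ can thus be avoided. The loss of linear scaling cannot, unless $T$ grows almost linearly with $\lambda$.
- For fixed $T$, the capacity exponent changes form at $\alpha_0=1/2$. Above this value, scheduling short links without any joint processing attains the exponent. Below it, a cell-free scheme attains a larger exponent than such scheduling.
- For bounded analytic path loss, such as a power law with an antenna height difference, capacity is $T$ up to a polylogarithmic factor (Theorem 3).

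### C. Paper Organization

Section II defines the model. Section III gives the general converse, and Section IV applies it to multi-slope path loss. Section V presents two schemes and the capacity law. Section VI treats analytic path loss, and Section VII concludes. Longer proofs are in the appendices.

## II. System Model

### A. Network and Path Loss Models

The BSs and the users form independent Poisson point processes of intensity $\lambda$ in a square $\Omega$, as in the simultaneous densification of [1]. We choose the unit of length so that $\Omega=[0,1]^2$. Every node has one antenna and average power at most one.

**Definition 1 (Multi-slope Path Loss [1]).** The function $l$ is continuous, and $l(r)=K_nr^{-\alpha_n}$ for $R_n\le r<R_{n+1}$. Here $K_0=1$, and the finitely many intervals defined by $0=R_0<R_1<\cdots$ cover $(0,\infty)$. The exponents satisfy $0\le\alpha_0<\alpha_1<\cdots$, and the last one exceeds two.

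We write $\alpha=\alpha_0$ and assume $\alpha<2$. We also assume $R_1\le1/4$, so that the region is larger than the near field. For $x\in\mathbb R^2$, $l(x)$ means $l(\|x\|)$.

Let the $N$ BSs be at $u_i$ and the $M$ users at $v_j$. The *gain matrix* $G=(g_{ji})$, with $g_{ji}=l(u_i-v_j)$, is known to all nodes. The channel matrix $H$ has independent $\mathcal{CN}(0,g_{ji})$ entries. It is redrawn independently every $T$ slots and is revealed to nobody. In slot $t$ the BSs send $x_t^\circ$ and the users send $z_t^\circ$. The users and the BSs receive, respectively,
$$y_t^\circ=Hx_t^\circ+\sigma n_t^\circ,\qquad a_t^\circ=H^*z_t^\circ+\sigma \tilde n_t^\circ .\tag{2}$$
The noise vectors are independent standard complex Gaussian, and $\sigma>0$ is fixed. Uplink signals have been conjugated, so that reciprocity gives $H^*$.

### B. Sum Capacity

**Definition 2 (Capacities).** Rates are in nats per slot, with error probability tending to zero as the number of blocks grows.

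- $C^{\rm DL}(G)$ and $C^{\rm UL}(G)$ are the downlink and uplink sum capacities when the BSs share a central processor, the users encode and decode separately, and each slot is used in one direction only.
- $C^+(G)$ is the capacity of (2) from the $N$-antenna side to the $M$-antenna side when each side acts as one terminal. Both may transmit in every slot, as a function of their past observations and private randomness. The sender also learns, with unit delay, everything the receiver has sent and received.

We write $C^{\rm DL}(\lambda,T)$, $C^{\rm UL}(\lambda,T)$ and $C^+(\lambda,T)$ for the averages over node locations.

The model is symmetric in BSs and users, so $C^+(\lambda,T)$ bounds both sum capacities.

**Remark 1 (What the Converse Covers).** A bound on $C^+$ applies to scheduling, power control, interference cancellation, interference alignment and joint transmission. It also permits BS-to-BS and user-to-user links, which a fully cooperating side can simulate.

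We use $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $\mathbf 1$ for an all-ones vector or matrix. Square roots of vectors are entrywise. The constants $c,C$ may change from line to line. They and the constants in $\lesssim$ and $\asymp$ depend only on $l$ and $\sigma$. In Section III and Appendices A–C they are absolute.

## III. The General Capacity Bound

The converse splits the gain matrix into nonnegative pieces and bounds the contribution of each piece.

**Definition 3 (Price).** A nonnegative $M\times N$ matrix has *price* $p$ if one of the following holds.

**(a) Low rank.** It equals $\sum_{\nu=1}^Kb_\nu c_\nu^{\mathsf T}$ with nonnegative vectors $b_\nu,c_\nu$, and $p=KT$.

**(b) Localized.** It has such a representation with $\sum_\nu b_\nu=\mathbf 1$. For some $s>0$ and $m\ge T$, each $b_\nu$ has at most $m$ nonzero entries, and
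$$\sum_\nu c_\nu(i)\le s\quad\text{for all }i,\qquad \sum_ic_\nu(i)\le sm\quad\text{for all }\nu .$$
Then $p=s\sqrt{Tm}$.

**(c) Small sums.** After $d$ rows are deleted, all row and column sums are at most $v$, and $p=d+v$.

**(d) Small entries.** All entries are at most $\varepsilon$, all rows and columns have Euclidean norm at most $\rho$, where $\rho\ge1$, and $p=(1+\varepsilon^2)\rho\sqrt T+\varepsilon^2\rho^2$.

**Theorem 1.** *Let $G=g_*(\mathbf 1+G_1+\dots+G_J)$, where $g_*>0$ and $G_k$ has price $p_k$. Let $\Lambda\ge3$ bound $M$, $N$, $T$, $J$, all $g_{ji}/g_*$ and $g_{ji}/\sigma^2$, and the parameters $K,s,m,\varepsilon,\rho$ of the pieces. Then*
$$C^+(G)\le C\,(J\log\Lambda)^{C}\Big(T+\sum_{k=1}^Jp_k\Big).$$

We prepare the proof with three lemmas. After rescaling $\sigma$, we may take $g_*=1$.

The first lemma turns the constant part of $G$ into white noise and a unit sum-power constraint. Number the slots of a block $1,\dots,T$. Let $x_t$ be the unit vector along the component of $x_t^\circ$ orthogonal to $x_1^\circ,\dots,x_{t-1}^\circ$, or zero if that component vanishes. Define $z_t$ from the $z_t^\circ$ in the same way.

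**Lemma 1 (Interference as Noise).** *Any code for (2) can be simulated, with the same joint law of messages, inputs and outputs, from the channel*
$$y_t=H'x_t+n_t,\qquad a_t=H'^*z_t+\tilde n_t,\tag{3}$$
*where $H'$ has gain matrix $G-\mathbf 1$ and the noises are standard. In the simulation, $y_t^\circ-\sigma n_t^\circ$ is a function of the inputs up to slot $t$ and of $y_1,\dots,y_t,a_1,\dots,a_{t-1}$. It lies in the span of $y_1,\dots,y_t,z_1,\dots,z_{t-1}$.*

*Proof:* See Appendix A. ∎

We next split (3) into independent *subchannels*. Run $J$ channels of the form (3), with gain matrices $JG_k$ and common inputs. The sum of their outputs, divided by $\sqrt J$, reproduces (3). The matrix $JG_k$ has price at most $J^4p_k$.

A piece of type (c) or (d) is one subchannel. A piece $\sum b_\nu c_\nu^{\mathsf T}$ of type (a) or (b) is split further. In type (a), rescale each nonzero $b_\nu$ to have maximum $1/K$ and add one term with $c_\nu=0$. This gives $\sum b_\nu=\mathbf 1$ and $\sum_\nu c_\nu(i)\le s$, with $s$ a fixed power of $\Lambda$. In both types, subchannel $\nu$ has a standard Gaussian matrix whose rows are indexed by the support of $b_\nu$. It has standard noises and the inputs
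$$x_{\nu,t}=\sqrt{c_\nu}\circ x_t,\qquad z_{\nu,t}=\sqrt{sb_\nu}\circ z_t.\tag{4}$$
The outputs of the piece are recovered as $\sum_\nu\sqrt{b_\nu}\circ y_{\nu,t}$ and $\sum_\nu\sqrt{c_\nu/s}\circ a_{\nu,t}$. Independent noise is added to the latter to bring its noise variance up to one.

Let $\mathcal F_t$ be generated by the message, all private randomness, and all inputs and outputs before slot $t$, including those of the subchannels. It determines the inputs of slot $t$. Given $\mathcal F_t$, the subchannel matrices are independent and Gaussian (Appendix C).

In slot $t$ we give the receiver three things, in this order:

1. some discrete $\mathcal F_t$-measurable *hints*;
2. all forward subchannel outputs $y_{\nu,t}$;
3. its original output $y_t^\circ$.

The code itself is unchanged, so the hints do not affect any input.

**Lemma 2 (Cost of One Observation).** *Let $\mathcal B\subset\mathcal F$ be $\sigma$-fields and $y=\mu+n$, where $n$ is standard Gaussian and independent of $(\mathcal F,\mu)$. Suppose that $\mu\sim\mathcal{CN}(\bar\mu,\Gamma)$ given $\mathcal F$. Let the subspace $V$ and the matrix $\hat\Gamma\succeq0$ be $\mathcal B$-measurable, and let $P$ project onto $V^\perp$. Then some $\mathcal B$-measurable law $\mathbb Q$ satisfies*
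$$D\big(\mathbb P_{y|\mathcal F}\,\|\,\mathbb Q\big)\le2\dim V\;\mathbb E[\log(1+\|y\|^2)\mid\mathcal F]+\|P\bar\mu\|^2+\|P(\Gamma-\hat\Gamma)P\|_F^2 .$$
*If $\hat\Gamma=0$, the last term may be replaced by $\operatorname{tr}(P\Gamma P)$.*

*Proof:* See Appendix B. ∎

For each subchannel and slot, the receiver chooses $V$ and $\hat\Gamma$ from its past and the hints. With $\mathcal F=\mathcal F_t$, we call
$$\dim V+\|P\bar\mu\|^2+\|P(\Gamma-\hat\Gamma)P\|_F^2\tag{5}$$
the *charge*, and allow the same replacement of the last term.

**Lemma 3 (Total Charge of a Piece).** *For a piece of price $p$, the hints and the receiver's choices can be made so that, in each block, the entropy of the hints plus the expected total charge of its subchannels is at most $CT(p+1)\log^C\Lambda$.*

*Proof:* See Appendix C. ∎

*Proof of Theorem 1:* Let $W$ be the message. By Fano's inequality, it suffices to bound the mutual information between $W$ and everything the receiver sees. Expand it by the chain rule.

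The hints of a block contribute at most their entropy. If $\mathcal B$ is the receiver's knowledge and $\mathcal F\supset\mathcal B$ determines $W$, an observation $y$ contributes
$$I(W;y\mid\mathcal B)\le\mathbb E\,D(\mathbb P_{y|\mathcal F}\,\|\,\mathbb Q)$$
for any $\mathcal B$-measurable $\mathbb Q$. This is the standard duality bound [18].

For the subchannel outputs, take the product of the laws from Lemma 2. The outputs are independent given $\mathcal F_t$, so the divergences add. The number of subchannels and all $\mathbb E\|y_{\nu,t}\|^2$ are bounded by powers of $\Lambda$. Since $\log(1+u)\le C\log\Lambda+(1+u)\Lambda^{-C}$, the divergences in a block total at most $1$ plus $C\log\Lambda$ times the expected charge. Lemma 3 bounds this charge and the entropy of the hints.

For $y_t^\circ/\sigma$, add the $y_{\nu,t}$ to $\mathcal F_t$ and let $V$ be the span in Lemma 1. Then $\Gamma=0$ and $P\bar\mu=0$, so the contribution is at most $4T\,\mathbb E\log(1+\|y_t^\circ\|^2/\sigma^2)$. This expectation can be evaluated in the original channel, where
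$$1+\|y_t^\circ\|^2/\sigma^2\le(1+2\|H\|^2/\sigma^2)(1+\|x_t^\circ\|^2)(1+2\|n_t^\circ\|^2).\tag{6}$$
By Jensen's inequality and the power constraint, the time average of the contribution is at most $CT\log\Lambda$. Adding the three contributions proves the theorem. ∎

Applying Lemma 2 directly to (2) with $V=\mathbb C^M$, and using (6), also gives the crude bound
$$C^+(G)\le CM\log\Big(2+M+N+\sum_{j,i}g_{ji}/\sigma^2\Big).\tag{7}$$

## IV. The Multi-slope Case

To apply Theorem 1, we split the path loss by spatial scale, in the spirit of the fast multipole method [19]. The pieces are variances, so each must be nonnegative.

Let $r_k=2^{-k}$. Let $\chi_r(d)$ be the indicator that $|d-R_n|\le2r$ for some $n\ge1$, and put
$$e_r(d)=r\chi_r(d)+\begin{cases}d^{-\alpha}\min\{1,r^2/d^2\},&\alpha>0,\\ r^2,&\alpha=0.\end{cases}$$

**Lemma 4 (Monotone Approximation).** *There are functions $g_{-1}\le g_0\le g_1\le\cdots$ on $\Omega\times\Omega$, with $g_{-1}\equiv g_*=l(\sqrt2)/2$, such that for $k\ge0$ the map $v\mapsto g_k(u,v)$ is affine on each dyadic square of side $r_k$, and*
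$$g_k(u,v)\lesssim r_k^{-\alpha},\qquad 0\le l(u-v)-g_k(u,v)\lesssim e_{r_k}(\|u-v\|).$$

*Proof:* See Appendix D. ∎

**Proposition 1.** *For large $\lambda$ and $1\le T\le\lambda$, $\;C^+(\lambda,T)\lesssim F(\lambda,T)\log^C\lambda$.*

*Proof:* With probability $1-O(\lambda^{-4})$, two things hold. First, all BS-to-user distances are at least $\lambda^{-3}$. Second, every disc of radius $r$ contains at most $C(1+\lambda r^2)\log\lambda$ nodes; this follows from Poisson tail bounds on a grid of mesh $\lambda^{-1/2}$. By (7) and the Cauchy–Schwarz inequality, the complementary event contributes $o(1)$ to $C^+(\lambda,T)$. On the good event, $\Lambda$ can be taken polynomial in $\lambda$.

For a level $k_*=O(\log\lambda)$ chosen below, write
$$l=g_*+\sum_{k=0}^{k_*}f_k+(l-g_{k_*}),\qquad f_k=g_k-g_{k-1}\ge0 .$$
Fix $k$ and let $r=r_k$. On each dyadic square of side $r$, the function $f_k(u,\cdot)$ is the bilinear interpolant of its four corner values. Hence $f_k(u,v)=\sum_\nu b_\nu(v)c_\nu(u)$, where $\nu$ runs over the $4r^{-2}$ pairs of a square and one of its corners. The $b_\nu$ are the interpolation weights, which sum to one, and the $c_\nu\ge0$ are the corner values. Type (a) therefore gives the price $4Tr^{-2}$.

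*Case $\alpha>0$.* Choose $k_*$ with $\sqrt{T/\lambda}\le r_{k_*}<2\sqrt{T/\lambda}$. With $d=\|u-v\|$, Lemma 4 gives
$$f_k(u,v)\lesssim r^2(r+d)^{-\alpha-2}+r\chi_{2r}(d).$$
Confine one argument to a fixed square of side $r$, and sum the supremum of this bound over all squares for the other argument. The result is
$$\lesssim r^{-\alpha}\sum_{j\in\mathbb Z^2}(1+\|j\|)^{-\alpha-2}+r\cdot r^{-1}\lesssim r^{-\alpha}.$$
Each square contains at most $m=C\lambda r^2\log\lambda$ nodes, and $m\ge T$. So type (b) applies with $s\lesssim r^{-\alpha}$. Up to a logarithm, level $k$ has price
$$\min\big\{Tr^{-2},\ \sqrt{T\lambda}\,r^{1-\alpha}\big\}\le T(\lambda/T)^\beta .\tag{8}$$
For $\alpha\le1$, the minimum is largest where its two terms meet, at $r^{3-\alpha}=\sqrt{T/\lambda}$. For $\alpha>1$, the second term is largest at $r=\sqrt{T/\lambda}$.

For the remainder, let $r=r_{k_*}$ and $d_0=\lambda^{-2/(2+\alpha)}$. Delete the rows of users that have a BS within distance $d_0$. Their expected number is at most $\pi\lambda^2d_0^2=\pi\lambda^{2\alpha/(2+\alpha)}$. Summing $e_r$ over dyadic ranges of distance above $d_0$, and over the annuli around the critical distances, bounds every remaining row and column sum by
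$$C\big(d_0^{-\alpha}+\lambda r^{2-\alpha}\big)\log\lambda\lesssim\big(\lambda^{\frac{2\alpha}{2+\alpha}}+T(\lambda/T)^{\alpha/2}\big)\log\lambda .$$
Since $\alpha/2\le\beta$, type (c) gives an expected price $\lesssim F\log\lambda$.

*Case $\alpha=0$.* Choose $r=r_{k_*}\asymp(T/\lambda)^{1/7}$. The levels have total price $\lesssim Tr^{-2}$. The entries of the remainder are $O(r)$ on finitely many annuli of width $4r$ and $O(r^2)$ elsewhere. So type (d) applies with $\varepsilon\lesssim r$ and $\rho^2\asymp\lambda r^3\log\lambda$. The total price is
$$\lesssim\big(Tr^{-2}+\sqrt{T\lambda r^3}+\lambda r^5\big)\log\lambda\asymp T(\lambda/T)^{2/7}\log\lambda .$$

In both cases Theorem 1 completes the proof. ∎

**Remark 2 (The Two Limits at Each Scale).** At scale $r$ there are $r^{-2}$ cells, and coherence allows each about $T$ streams. This is the first term in (8). The second term measures how well the fine structure of the path loss can be seen through the interference of the whole network.

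## V. Achievable Rates and Capacity Scaling

### A. Two Schemes

*1) Proximity scheduling.* The first scheme serves only exceptionally short links, an idea familiar from [20]. There are about $\lambda^2d^2$ links shorter than $d$, and each tolerates about $d^{-\alpha}$ interferers. The two numbers agree at $d=d_0$.

**Proposition 2.** *For $\alpha>0$, large $\lambda$ and any $T\ge1$, an expected sum rate $\gtrsim\lambda^{2\alpha/(2+\alpha)}$ is achievable in either direction without joint processing or channel estimation.*

*Proof:* See Appendix E. ∎

*2) Cell-free transmission.* The second scheme uses conjugate beamforming [9] with large-scale fading weights, following the principle of [10]. Half of each block carries uplink pilots, and each pilot is shared by about $(\lambda/T)^\beta$ users. A user is served with BS weights of both signs that integrate to zero. These weights cancel the smooth path loss of the other users on its pilot. They retain the singularity of its own path loss, which is the pole at the origin if $\alpha>0$ and the corner at $R_1$ if $\alpha=0$.

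**Proposition 3.** *For large $\lambda$ and $2\le T\le\lambda$, both $C^{\rm DL}(\lambda,T)$ and $C^{\rm UL}(\lambda,T)$ are $\gtrsim T(\lambda/T)^\beta$.*

*Proof:* See Appendix F. ∎

### B. Capacity Scaling

Propositions 1–3 together give the main result.

**Theorem 2 (Capacity Scaling under the Multi-slope Model).** *For every multi-slope model with $0\le\alpha_0<2$, there are $c,C>0$ such that, for all large $\lambda$ and all $2\le T\le\lambda$,*
$$cF(\lambda,T)\le C^{\rm DL}(\lambda,T),\ C^{\rm UL}(\lambda,T)\le C^+(\lambda,T)\le CF(\lambda,T)\log^C\lambda ,$$
*with $F$ given by (1).*

**Corollary 1 (Fixed Coherence).** *For fixed $T\ge2$, each of the three capacities is $\lambda^{\gamma+o(1)}$, where*
$$\gamma=\begin{cases}2/7,&\alpha_0=0,\\ 1/(3-\alpha_0),&0<\alpha_0\le1/2,\\ 2\alpha_0/(2+\alpha_0),&1/2\le\alpha_0<2.\end{cases}$$

For example, at $\alpha_0=1$ the numerical results of [1] indicate a constant fixed-rate throughput, whereas the capacity exponent is $2/3$. At $\alpha_0=3/2$, the exponent $2/3$ of [1] becomes $6/7$.

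**Remark 3 (When Cooperation Is Unnecessary).** For $\alpha_0\ge1/2$, the first term of $F$ dominates exactly when
$$T\le\lambda^{\min\{2\alpha_0-1,\ \alpha_0\}/(2+\alpha_0)} .$$
In this range, unlimited backhaul, user cooperation and feedback together improve on proximity scheduling by at most a polylogarithmic factor.

**Remark 4 (The Cost of Linear Scaling).** Since $\beta<1$, capacity is within a polylogarithmic factor of $\lambda$ if and only if $T$ is.

## VI. Smooth Bounded Path Loss Models

The growth in Theorem 2 comes from the singularities of $l$. Many bounded models have none. An example is $l(x)=(h^2+\|x\|^2)^{-a/2}$, where $h>0$ is the antenna height difference.

**Theorem 3 (The Densification Plateau).** *Let $l$ be positive and real-analytic on $\mathbb R^2$. For large $\lambda$ and $2\le T\le\lambda$,*
$$cT\le C^{\rm DL}(\lambda,T),\ C^{\rm UL}(\lambda,T)\le C^+(\lambda,T)\le CT\log^C\lambda .$$

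*Proof:* Let $2g_*$ be the minimum of $l(u-v)$ on $\Omega\times\Omega$. Partition $\Omega$ into a fixed number of small squares. On each product of two squares, the Taylor expansion in rescaled coordinates has the form
$$l(u-v)=t_0+\sum_{n\in\mathbb N^4\setminus\{0\}}t_n\,A_n(u)B_n(v).$$
Here $A_n$ and $B_n$ are signed monomials bounded by one, $t_0\ge2g_*$, and $t_n\ge0$. By compactness and Cauchy's estimates, small enough squares give $t_n\lesssim2^{-|n|}$ and $\sum_{n\ne0}t_n\le g_*$. Therefore
$$l=g_*+\Big(t_0-g_*-\sum_{n\ne0}t_n\Big)+\sum_{n\ne0}\frac{t_n}{2}\big[(1+A_n)(1+B_n)+(1-A_n)(1-B_n)\big],$$
and every term is nonnegative.

The terms with $|n|\le C\log\lambda$ form a piece of type (a) with $K\lesssim\log^4\lambda$. The remaining terms total at most $\lambda^{-2}$ in each entry. On the good event of Proposition 1 they form a piece of type (c) with price at most one. Theorem 1 and (7) give the upper bound. The lower bound is proved at the end of Appendix F. ∎

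For these models, the plateau found in [5] therefore holds for every scheme, up to a factor $T\log^C\lambda$. Comparison with Theorem 2 shows that boundedness alone does not force a plateau. The exponent $2/7$ is due entirely to the corners of the bounded multi-slope model.

## VII. Conclusions

We have determined the capacity scaling of dense cellular networks for every multi-slope model with $\alpha_0<2$, jointly in density and coherence. The throughput collapse of a fully loaded network can be avoided by operating it differently. The sublinear growth cannot be avoided at fixed coherence. Up to logarithms, the better of proximity scheduling and cell-free transmission is always optimal.

The results also bear on modeling. Two path loss functions that are uniformly close can have different capacity exponents, because a cooperative network can exploit a corner. High-density gains predicted by a piecewise model should be checked against a smoothed one.

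Several questions remain. We have not removed the polylogarithmic gap. Our constants depend on the size of the region, and we have considered only the sum rate, with equal BS and user densities. Finally, independent fading presumes that nodes are well separated on the scale of a wavelength. Beyond that density, electromagnetic limits [21] also apply.

## Appendix A: Proof of Lemma 1

We use Gaussian conditioning, as in the analysis of iterative algorithms [22], [23]. Write $H=H_0+H'$, with $H_0$ standard Gaussian and independent of $H'$. Put
$$\Pi_t=\sum_{q<t}x_qx_q^*,\qquad\tilde\Pi_t=\sum_{q<t}z_qz_q^* .$$
These are orthogonal projections. The noiseless outputs of (2) are linear combinations of the vectors $h_q=Hx_q$ and $\tilde h_q=H^*z_q$, with coefficients determined by the inputs. It suffices to generate these vectors in the order $h_1,\tilde h_1,h_2,\dots$

Condition on $H'$ and on the history before $h_t$. Then $H_0\Pi_t$ and $\tilde\Pi_tH_0$ are known. Each query direction is a function of earlier answers and independent randomness. By induction, $(I-\tilde\Pi_t)H_0(I-\Pi_t)$ is therefore distributed as the same projection of a fresh standard Gaussian matrix.

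If $x_t\ne0$, it is a unit vector with $\Pi_tx_t=0$, so $(I-\tilde\Pi_t)H_0x_t$ has the law of $(I-\tilde\Pi_t)n_t$. The same argument applies to $\tilde h_t$. We may thus set
$$h_t=\sum_{q<t}z_q\tilde h_q^*x_t+\|x_t\|(I-\tilde\Pi_t)y_t,\qquad
\tilde h_t=\sum_{q\le t}x_qh_q^*z_t+\|z_t\|(I-\Pi_{t+1})a_t .$$
Both claims follow from these formulas. ∎

## Appendix B: Proof of Lemma 2

Let $\mathbb Q$ be a product law on $V^\perp\times V$.

On $V^\perp$, let $A$ and $B$ be the restrictions of $I+P\Gamma P$ and $I+P\hat\Gamma P$, and use $\mathcal{CN}(0,B)$. Since $B\succeq I$, the mean contributes at most $\|P\bar\mu\|^2$ to the divergence. The covariance contributes at most the symmetrized divergence
$$\operatorname{tr}(B^{-1}A+A^{-1}B-2I)=\operatorname{tr}\big(A^{-1}(A-B)B^{-1}(A-B)\big)\le\|A-B\|_F^2 .$$
If $B=I$, it contributes $\operatorname{tr}(A-I)-\log\det A\le\operatorname{tr}(A-I)$.

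On $V$, if $d=\dim V\ge1$, use the density $d!\,\pi^{-d}(1+\|w\|^2)^{-d-1}$. Given $\mathcal F$ and $Py$, the $V$-component of $y$ contains independent standard noise, so its entropy is at least $d\log(\pi e)$. Its conditional divergence is therefore at most $(d+1)\mathbb E[\log(1+\|y\|^2)\mid\mathcal F]$. The chain rule completes the proof. ∎

## Appendix C: Proof of Lemma 3

Here $\lessapprox$ hides a factor $C\log^C\Lambda$. We use two standard facts.

- A list of random length $n$, with entries from an alphabet of size $A$, has entropy at most $1+(1+\log A)\mathbb En$. The hints of a piece form one such list per block, and each entry is labeled by its slot and subchannel.
- If a $d_1\times d_2$ matrix $Z$ has independent centered Gaussian entries whose variances sum to at most $v$ in every row and column, then
$$\mathbb E\|Z\|^2\le2v\big(1+\log(d_1+d_2)\big).\tag{9}$$
This follows by integrating the bound $\mathbb P(\|Z\|\ge u)\le(d_1+d_2)e^{-u^2/2v}$ of [24, Theorem 4.1.1].

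### The posterior

Consider one subchannel and drop its index, so that $H$ and $G$ now denote its channel and gain matrices. The inputs are functions of the past, so they contribute no factor to the likelihood. Given $\mathcal F_t$, the subchannels are therefore independent, and $H$ has density proportional to
$$\exp\Big(-\sum_{j,i}\frac{|H_{ji}|^2}{g_{ji}}-\sum_{q<t}\|y_q-Hx_q\|^2-\sum_{q<t}\|a_q-H^*z_q\|^2\Big).\tag{10}$$
Entries with zero gain are zero. The posterior covariance is at most the prior covariance.

The mean $\hat H_t$ maximizes (10). Differentiating gives
$$\hat H_t=G\circ\sum_{q<t}\big[(y_q-\hat H_tx_q)x_q^*+z_q(a_q-\hat H_t^*z_q)^*\big].\tag{11}$$
The residuals in (11) are the conditional means of the noises. Noises in slots $q\ge t$ are centered and independent of $\mathcal F_q$. Hence
$$\hat H_t=\mathbb E[\Xi\mid\mathcal F_t],\qquad\Xi=G\circ\sum_{q\le T}(n_qx_q^*+z_q\tilde n_q^*).\tag{12}$$
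The summands of $\Xi$ are orthogonal in $L^2$. In (5) we have $\bar\mu=\hat H_tx_t$ and $\Gamma=\operatorname{Cov}(Hx_t\mid\mathcal F_t)$.

Suppose that $G=\mathbf 1$, as holds for the subchannels of types (a) and (b). Let $S_t=\operatorname{span}\{y_q,z_q:q<t\}$. The receiver knows this space, and its dimension is at most $2T$. The density (10) is invariant under $H\mapsto OH$ for every unitary $O$ that fixes $S_t$ pointwise. Consequently the range of $\hat H_t$ lies in $S_t$, and the compression of $\Gamma$ to $S_t^\perp$ is a scalar $\gamma\in[0,\|x_t\|^2]$.

### Type (a)

For each subchannel take $V=S_t$ and $\hat\Gamma=\hat\gamma I$, where the hint $\hat\gamma$ is $\gamma$ rounded to a multiple of $1/M$. The charge is at most $2T+1$, and the hint has entropy $O(\log\Lambda)$. Summing over $K+1$ subchannels and $T$ slots gives the claim.

### Type (b)

Let $\theta=\sqrt{T/m}$, so that $Ts/\theta=m\theta s=p$. By (4), in each slot,
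$$\sum_\nu\|x_{\nu,t}\|^2\le s,\qquad\sum_\nu\|z_{\nu,t}\|^2\le s .$$
Call a subchannel *heavy* in slot $t$ if $\|x_{\nu,t}\|^2>\theta$. At most $s/\theta$ subchannels are heavy. Announce them in the hints and treat them as in type (a). This costs $\lessapprox p$ per slot.

For the other subchannels take $\hat\Gamma=0$. Then $\|\Gamma\|_F^2\le m\|x_{\nu,t}\|^4\le m\theta\|x_{\nu,t}\|^2$, and these terms sum to at most $p$.

It remains to control the means. By (12), for each subchannel,
$$\bar\mu=U_tx_t+Z_t\xi_t,\qquad U_t=\mathbb E\Big[\sum_{q\le T}n_qx_q^*\,\Big|\,\mathcal F_t\Big],$$
where $Z_t$ has columns $z_q$ and $\xi_t$ has entries $\mathbb E[\tilde n_q^*x_t\mid\mathcal F_t]$, for $q<t$. We take $V=V'+V''$, with one space for each term.

*The first term.* The matrix $U_t$ is a martingale with $U_1=0$ and $\mathbb E\|U_T\|_F^2\le m\sum_q\mathbb E\|x_q\|^2$. Its range lies in $S_t$, because $y_q-\hat H_tx_q\in S_t$ for $q<t$.

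We grow a subspace $V'\subset S_t$ over the block, starting from zero. Let $P'$ project onto its orthogonal complement. In each slot, repeat the following step as long as $\|P'U_t\|^2>m\theta$.

Take a $1/2$-net of the unit sphere of $S_t\ominus V'$, chosen by a rule known to the receiver and with at most $5^{4T}$ points. The net point $w$ nearest to a top left singular vector of $P'U_t$ satisfies $\|U_t^*w\|^2\ge m\theta/4$. Send $w$ as a hint and add it to $V'$.

Each addition lowers $\|P'U_t\|_F^2$ by at least $m\theta/4$. Between slots, $P'$ is $\mathcal F_t$-measurable, so the expectation of this quantity rises by at most $\mathbb E\|U_{t+1}-U_t\|_F^2$. The expected number of additions is therefore at most $4\mathbb E\|U_T\|_F^2/(m\theta)$. Summed over $\nu$, this is at most $4Ts/\theta=4p$.

These hints have entropy $\lessapprox Tp+1$. In each slot, $\sum_\nu\mathbb E\dim V'\le4p$ and $\sum_\nu\|P'U_tx_t\|^2\le m\theta s=p$.

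*The second term.* Let $V''$ be spanned by the left singular vectors of $Z_t$ whose squared singular values exceed $\theta$. The receiver knows this space, and $\sum_\nu\dim V''\le Ts/\theta=p$. The component of $Z_t\xi_t$ orthogonal to $V''$ has squared norm at most $\theta\|\xi_t\|^2$.

Let $\mathbf N$ be the matrix with columns $\sqrt{c_\nu}\circ\tilde n_{\nu,q}$, over all $\nu$ and all $q\le T$. The unsplit input has norm at most one, so Jensen's inequality gives
$$\sum_\nu\|\xi_{\nu,t}\|^2\le\mathbb E[\|\mathbf N\|^2\mid\mathcal F_t].$$
The entries of $\mathbf N$ are independent. Their variances sum to at most $sm$ in each column and at most $Ts\le sm$ in each row. By (9), $\theta\sum_\nu\mathbb E\|\xi_{\nu,t}\|^2\lessapprox\theta sm=p$.

The expected charge is thus $\lessapprox p$ per slot, as required.

### Type (c)

Let $V$ be spanned by the coordinates of the deleted rows, and take $\hat\Gamma=0$. With the trace version of (5), the expected charge is
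$$d+\mathbb E\|PHx_t\|^2\le d+\mathbb E\|PH\|^2\lessapprox d+v$$
by (9).

### Type (d)

Here the nonzero $x_t$ are orthonormal, and so are the nonzero $z_t$. We use $\Pi_t$ and $\tilde\Pi_t$ from Appendix A.

*Step 1: the covariance.* Let $\Sigma$ be the prior covariance of $H$, which acts by entrywise multiplication by $G$. By (10), the posterior precision is $\Sigma^{-1}$ plus the map $A\mapsto A\Pi_t+\tilde\Pi_tA$, whose norm is at most two. The posterior covariance therefore lies between $\Sigma-2\Sigma^2$ and $\Sigma$.

With $\Gamma_0=\operatorname{diag}_j(\sum_ig_{ji}|x_{t,i}|^2)$, this gives
$$0\preceq\Gamma_0-\Gamma\preceq2\operatorname{diag}_j\Big(\sum_ig_{ji}^2|x_{t,i}|^2\Big),\qquad\|\Gamma_0-\Gamma\|_F^2\le4\sum_{j,i}g_{ji}^4|x_{t,i}|^2\le4\varepsilon^2\rho^2 .$$
If $x_t=0$, announce this and take $\hat\Gamma=0$. Otherwise the diagonal of $\Gamma_0$ is a convex combination of the columns of $G$. Sampling columns independently with these weights (Maurey's method [25]) shows that some average of $\lceil\rho\rceil$ columns is within squared distance $\rho$ of it. Send their indices, and use the average as the diagonal of $\hat\Gamma$. The covariance term and these hints cost $\lessapprox\rho+\varepsilon^2\rho^2$ per slot.

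*Step 2: a proxy for the mean.* Put
$$\tilde H_t=G\circ\sum_{q<t}(y_qx_q^*+z_qa_q^*).$$
By (11),
$$\Delta_t:=\tilde H_t-\hat H_t=G\circ(\hat H_t\Pi_t+\tilde\Pi_t\hat H_t).$$
We control these sequences by the dyadic argument of Rademacher and Menshov. For matrices $B_1=0,B_2,\dots,B_T$, let
$$\mathsf v(B)=(1+\log_2T)\sum\|B_{t'}-B_t\|_F^2,$$
where the sum is over all pairs $t=1+j2^k$, $t'=t+2^k\le T$, with $j,k\ge0$. Each $B_t$ is a sum of at most $1+\log_2T$ of these increments. The Cauchy–Schwarz and Bessel inequalities give, pathwise,
$$\sum_t\|B_tx_t\|^2\le\mathsf v(B),\qquad\sum_i\max_t\|B_t^{(i)}\|^2\le\mathsf v(B),\tag{13}$$
where $B_t^{(i)}$ is column $i$ of $B_t$.

By (12), $\hat H_t$ is a martingale and $\mathbb E\|\Xi\|_F^2\le2T\rho^2$. Hence $\mathbb E\,\mathsf v(\hat H)\lessapprox T\rho^2$. Moreover,
$$\hat H_{t'}\Pi_{t'}-\hat H_t\Pi_t=(\hat H_{t'}-\hat H_t)\Pi_t+\mathbb E[\Xi(\Pi_{t'}-\Pi_t)\mid\mathcal F_{t'}].$$
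For fixed $k$, the expected squared norms of either term on the right sum to at most $\mathbb E\|\Xi\|_F^2$. For the first term this is the martingale property. For the second it holds because the projections $\Pi_{t'}-\Pi_t$ are mutually orthogonal. The same argument applies to $\tilde\Pi_t\hat H_t$. Since the entries of $G$ are at most $\varepsilon$,
$$\mathbb E\,\mathsf v(\Delta)\lessapprox\varepsilon^2T\rho^2,\qquad\mathbb E\,\mathsf v(\tilde H)\lessapprox(1+\varepsilon^2)T\rho^2 .\tag{14}$$

*Step 3: describing a few columns.* The receiver can compute column $i$ of $\tilde H_t$ from the numbers $x_{q,i}$ and $a_{q,i}$, $q<t$. Round these to a grid of mesh $\Lambda^{-C}$, and replace any of modulus above $\Lambda^C$ by zero. Call the resulting matrix $\bar H_t$. The outputs have fourth moments bounded by a power of $\Lambda$, so for large $C$,
$$\mathbb E\|\bar H_t-\tilde H_t\|_F^2\le1/T .\tag{15}$$

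We select columns by an online version of norm sampling [26]. At the start of the block, add independent uniform variables $\omega_i\in[0,1]$ to $\mathcal F_1$. They are used only for hints, so they are independent of all inputs and outputs. Put
$$\kappa=\rho/\sqrt T,\qquad E_{t,i}=\frac1N+\sum_{q\le t}|x_{q,i}|^2,\qquad I_t=\{i:\omega_i\le\kappa E_{t,i}\}.$$
The sets $I_t$ increase with $t$, and $\mathbb E|I_T|\le\kappa(1+T)\le2\rho\sqrt T$.

The hints announce each new member of $I_t$ and give the rounded numbers for $i\in I_t$ and $q<t$, each number once. Their entropy is $\lessapprox T^{3/2}\rho$. Let $V$ be spanned by the columns $\bar H_t^{(i)}$, $i\in I_t$.

The vector $\sum_{i\in I_t}\bar H_t^{(i)}x_{t,i}/\min\{1,\kappa E_{t,i}\}$ lies in $V$, and its mean over $\omega$ is $\bar H_tx_t$. Bounding its variance gives
$$\mathbb E_\omega\|P\bar H_tx_t\|^2\le\sum_i\|\bar H_t^{(i)}\|^2\,\frac{|x_{t,i}|^2}{\kappa E_{t,i}} .$$
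Also $\sum_t|x_{t,i}|^2/E_{t,i}\le\log(1+NT)$. Combining this with (13)–(15),
$$\sum_t\mathbb E\|P\hat H_tx_t\|^2\lessapprox\kappa^{-1}(1+\varepsilon^2)T\rho^2+1+\varepsilon^2T\rho^2=Tp+1 .$$
Together with Step 1 and the bound on $\mathbb E|I_T|$, this proves the lemma. ∎

## Appendix D: Proof of Lemma 4

Fix $u$ and regard $l$ as a function of $v$. Let $Q$ be a dyadic square of side $r=r_k$ at distance $D$ from $u$. For a large constant $A$, call $Q$ *regular* if $r\le1/A$ and, when $\alpha>0$, also $D\ge Ar$. Children of regular squares are regular.

On a regular square there is an affine function $p_Q$ with $|l-p_Q|\le E_Q$, where
$$E_Q=C_1\big(r^2D^{-\alpha-2}+r\,\mathbb 1\{Q\text{ meets a circle }\|v-u\|=R_n,\ n\ge1\}\big).$$
When $\alpha=0$, the factor $D^{-\alpha-2}$ is replaced by one. Away from the circles this is Taylor's theorem. On a square meeting a circle, it follows from the Lipschitz continuity of $l$ away from the origin. The constant $C_1$ does not depend on $A$, so for large $A$ we have $8E_Q\le\inf_Ql$.

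Define $g_k=p_Q-3E_Q$ on regular squares, and $g_k=\frac12\inf_Ql$ on the others. On a regular square,
$$\tfrac12\inf_Ql\le l-4E_Q\le g_k\le l-2E_Q .$$
A child $Q'$ of a regular square has $E_{Q'}\le E_Q/2$, so $g_k\le l-4E_{Q'}\le g_{k+1}$. On a child $Q'$ of any other square, $g_{k+1}\ge\frac12\inf_{Q'}l\ge g_k$. Finally $g_0\ge g_*$. This proves monotonicity.

On a regular square, $l-g_k\le4E_Q\lesssim e_r$ and $g_k\le l\lesssim r^{-\alpha}$. On any other square, either $r>1/A$, or $\alpha>0$ and $\|u-v\|\lesssim r$. In both cases $l\lesssim e_r$. Also $g_k\le l(r/2)\lesssim r^{-\alpha}$, since $Q$ has a point at distance at least $r/2$ from $u$. ∎

## Appendix E: Proof of Proposition 2

Let $d_0=\lambda^{-2/(2+\alpha)}$ and $n=d_0^{-\alpha}=\lambda^2d_0^2$. Note that $\lambda d_0^2\le1$ and $nd_0^2\to0$. Divide $\Omega$ into $\lceil\sqrt n\rceil^2$ equal squares, and in each keep the concentric square with one third of the side.

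A kept square contains $\gtrsim1/(nd_0^2)$ disjoint cells of side $d_0/2$. Each cell independently contains both a BS and a user with probability $\gtrsim\lambda^2d_0^4$. The product of these two quantities is one. Hence, with probability bounded below, the kept square contains a link of length at most $d_0$. Activate one such link in every kept square that has one.

An active link has gain $g\ge n$. Because $\alpha<2$, the gains from the other active transmitters, plus $\sigma^2$, total at most
$$\sigma^2+C\sum_{j\in\mathbb Z^2,\ 0<\|j\|\le C\sqrt n}(\|j\|/\sqrt n)^{-\alpha}\le Cn .$$

Let the active transmitters send independent equiprobable symbols from $\{0,1\}$. Given the other symbols, the output for input $x$ is $\mathcal{CN}(0,V+gx)$ with $V\le Cn$. The probability of $\{|y|^2>n\}$ is therefore larger for $x=1$ than for $x=0$ by at least
$$\inf_{0<u\le C}\big(e^{-1/(u+1)}-e^{-1/u}\big)>0 .$$
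By Pinsker's inequality, $I(x;y)\ge c$. Since the inputs are independent, the mutual information over a block is at least $cT$. Random coding over the independent blocks achieves rate $c$ on each link, and the expected number of links is $\gtrsim n$. ∎

## Appendix F: Proof of Proposition 3

### The weights

For small $\delta$ we construct a radial function $w$ with $|w|\lesssim1$. Its support has area $\lesssim S$, where $S=\delta^2$ if $\alpha>0$ and $S=\delta$ if $\alpha=0$. On the support $l\lesssim\delta^{-\alpha}$, and
$$\Big|\int wl\Big|\asymp\delta^{2-\alpha},\qquad\|w*l\|_2^2\lesssim\delta^{6-2\alpha}.\tag{16}$$

*Case $\alpha>0$.* Let $w=1$ for $\delta^2<\|x\|^2\le2\delta^2$, $w=-1$ for $2\delta^2<\|x\|^2\le3\delta^2$, and $w=0$ elsewhere. The first relation in (16) follows by scaling. Since $\int w=0$ and $|l'(d)|\lesssim d^{-\alpha-1}$,
$$|w*l(v)|\lesssim\delta^{2-\alpha}(1+\|v\|/\delta)^{-\alpha-1}.$$
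Squaring and integrating gives the second relation.

*Case $\alpha=0$.* Let $\zeta(x)=\zeta_0((\|x\|-R_1)/\delta)$, where $\zeta_0$ is smooth, supported in $(-1,1)$, and $\zeta_0''(0)\ne0$. Put $w=\delta^4\nabla^4\zeta$, where $\nabla^2$ is the Laplacian.

The distribution $\nabla^2l$ is a sum of multiples of arc length on the circles of radius $R_n$ and a bounded radial function $f$ with $\int_0^\infty|f(r)|r^{1/2}dr<\infty$. The multiple at $R_1$ is $-\alpha_1/R_1\ne0$. Hence
$$\int wl=\delta^4\langle\nabla^2\zeta,\nabla^2l\rangle=-2\pi\alpha_1\zeta_0''(0)\,\delta^2+O(\delta^3).$$
Arc length on a circle of radius $r$ has Fourier transform $2\pi rJ_0(r\|\xi\|)=O(r^{1/2}\|\xi\|^{-1/2})$. Therefore $|\hat l(\xi)|\lesssim\|\xi\|^{-5/2}$. By Plancherel's theorem,
$$\|w*l\|_2^2\lesssim\delta^8\int\|\xi\|^3|\hat\zeta|^2\lesssim\delta^5\big(\|\zeta\|_2^2+\delta^4\|\nabla^2\zeta\|_2^2\big)\lesssim\delta^6 .$$

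### The scheme

Use $\tau=\lfloor T/2\rfloor$ pilot slots and $\tau$ data slots. Each user in $[1/3,2/3]^2$ is independently assigned to pilot $p$ with probability $\kappa/\lambda$, for each $p\le\tau$, and is otherwise inactive. The resulting groups $\mathcal P_p$ are independent Poisson processes of intensity $\kappa$. Write $p(k)$ for the pilot of user $k$.

In pilot slot $p$, the users of $\mathcal P_p$ send the symbol one. BS $i$ receives a sample $\phi_{ip}$ of variance $V_{ip}$. Define
$$V_{ip}=\sigma^2+\sum_{k\in\mathcal P_p}g_{ki},\quad V_i=\sigma^2+\sum_{k\text{ active}}g_{ki},\quad w_{ki}=w(u_i-v_k),\quad A_{kj}=\sum_iw_{ki}g_{ji}.$$
For small $\delta$, the support of each $w(\cdot-v_k)$ lies in $\Omega$.

The data symbols $s_k$ are independent standard Gaussian. In the uplink, user $k$ sends $s_k$ and is decoded from $\sum_iw_{ki}\overline{\phi_{i,p(k)}}\,a_i^\circ$. In the downlink, BS $i$ sends $\eta\sum_kw_{ki}\phi_{i,p(k)}s_k$. Here $\eta^{-2}=\max_iE_i$ with $E_i=\sum_kw_{ki}^2V_{i,p(k)}$, so the power constraints hold.

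For jointly circular Gaussian $X$ and $Y$, $\operatorname{Var}(\bar XY)=\mathbb E|X|^2\,\mathbb E|Y|^2$. Treating all terms uncorrelated with $s_k$ as noise [27], user $k\in\mathcal P_p$ therefore achieves the rate $(\tau/T)\log(1+A_{kk}^2/D_k)$, where
$$D_k^{\rm UL}=\sum_{j\in\mathcal P_p\setminus\{k\}}A_{kj}^2+\sum_iw_{ki}^2V_{ip}V_i,\qquad
D_k^{\rm DL}=\sum_{j\in\mathcal P_p\setminus\{k\}}A_{jk}^2+\sum_ig_{ki}E_i+\sigma^2\max_iE_i .\tag{17}$$
All gains are bounded below, so the last downlink term is at most a constant times the one before it.

### The parameters

Choose $\delta=\min\{\delta_0,C_0(T/\lambda)^e\}$ and $\kappa$ as follows.

| Range | $e$ | $\kappa$ |
|---|---|---|
| $\alpha=0$ | $1/7$ | $c_0\delta^{-2}$ |
| $0<\alpha\le1$ | $1/(6-2\alpha)$ | $c_0\delta^{-2}$ |
| $1<\alpha<2$ | $1/2$ | $c_0\delta^{-\alpha}$ |

Fix $\delta_0$ small, then $C_0$ large, then $c_0$ small. For large $\lambda$, in all three cases, $\tau\kappa\le\lambda$, the quantities $\kappa\delta^2$ and $S/(\lambda\delta^4)$ are below any prescribed constant, and
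$$\kappa\asymp(\lambda/T)^\beta,\qquad\delta^{-\alpha}\lesssim\kappa,\qquad ST\kappa^2\asymp\lambda\delta^{4-2\alpha}.\tag{18}$$

### The rate of an active user

Add an active user $k$ at a fixed position. By the Mecke formula, it suffices to show that $A_{kk}^2/D_k\gtrsim1$ with probability bounded below.

By Campbell's theorem, $A_{kk}$ has mean $\lambda\int wl$ and variance $\lesssim\lambda S\delta^{-2\alpha}$. Its relative variance is $\lesssim S/(\lambda\delta^4)$. Thus $A_{kk}^2\gtrsim\lambda^2\delta^{4-2\alpha}$ with probability at least $3/4$.

With probability at least $3/4$, no other user of $\mathcal P_p$ lies within $3\delta$ of $v_k$. Condition on this event, which does not involve the BSs. Then, for $j\in\mathcal P_p$, we have $g_{ji}\lesssim\delta^{-\alpha}$ whenever $w_{ki}\ne0$, and $g_{ki}\lesssim\delta^{-\alpha}$ whenever $w_{ji}\ne0$. We bound the terms of (17) using Campbell's theorem and $\int l<\infty$.

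- Separating squared means from variances, the first sum in either expression has expectation $\lesssim\lambda^2\kappa\|w*l\|_2^2+\lambda\kappa S\delta^{-\alpha}$.
- At a BS with $w_{ki}\ne0$, we have $\mathbb EV_{ip}^2\lesssim\kappa^2$. The difference $V_i-V_{ip}$ is independent of $V_{ip}$ and has mean $\lesssim T\kappa$. The second uplink sum therefore has expectation $\lesssim\lambda ST\kappa^2$.
- In $\sum_ig_{ki}E_i=\sum_{j,i}g_{ki}w_{ji}^2V_{i,p(j)}$, the factor $V_{i,p(j)}$ has mean $\lesssim\kappa$ given $v_j$ and $u_i$, whenever $w_{ji}\ne0$. The terms $j\ne k$ contribute $\lesssim\lambda ST\kappa^2$, and the term $j=k$ contributes $\lesssim\lambda S\delta^{-\alpha}\kappa$.

By (16) and (18), the conditional mean of $D_k$ is $\lesssim\lambda^2\delta^{4-2\alpha}$ in both directions. Markov's inequality now gives $A_{kk}^2/D_k\gtrsim1$ with probability bounded below. The expected number of active users is $\tau\kappa/9\asymp T(\lambda/T)^\beta$, which proves the proposition. ∎

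*The lower bound in Theorem 3.* With probability tending to one, there are at least $\tau$ users and $N\ge\lambda/2$ BSs. Assign one user to each pilot and set all $w_{ki}=1$. All gains are $\asymp1$, so $A_{kk}\asymp N$, and (17) gives $D_k\lesssim NT$. Each of the $\tau$ users therefore has a rate bounded below. ∎
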